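\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\UN}{\mathbf{1}}
\newcommand{\lasc}{\mathcal{L}_{\mathrm{ASC}}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\down}{{\downarrow}}
\newcommand{\pc}{\mathrm{C}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\card}{Card}

\title{Quantifier elimination for lattices of closed $p$-adic\\
semi-algebraic sets, without triangulation}
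\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a $p$-adically closed field and $L(X)$ the lattice of relatively
closed semi-algebraic subsets of a semi-algebraic set $X\subseteq K^m$.
Darni\`ere proved that the theory of $L(X)$ is decidable and eliminates
quantifiers in a definitional expansion $\lasc$ of the lattice language. His
proof rests on a $p$-adic triangulation theorem and on the model theory of
scaled lattices. We give a short proof which uses neither. The main step is a
direct construction of partitions with prescribed frontiers, obtained by
reducing the valuation of the distance to the frontier modulo an integer. We
also recover the classification of the lattices $L(X)$ up to elementary
equivalence, and of the sets $X$ up to pre-algebraic homeomorphism over
countable fields. The proof applies to every $P$-minimal field with definable
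Skolem functions.
\end{abstract}

\section{Introduction}

The lattice of closed semi-algebraic subsets of $\RR^n$ has an undecidable
theory when $n\geq2$, by a result going back to Grzegorczyk \cite{Grz}.
Darni\`ere \cite{D-lat} showed that the $p$-adic analogue is decidable in every
dimension, and described all its definable relations. The purpose of this
paper is to derive his theorem directly from the classical properties of
$p$-adic semi-algebraic sets. We begin with the structure in question.

\begin{example}\label{ex:L}
Let $K$ be a $p$-adically closed field and $X\subseteq K^m$ a semi-algebraic
set. The semi-algebraic subsets of $X$ which are closed in $X$ form a lattice
$L(X)$. For $A,B\in L(X)$, let $A-B$ be the closure of $A\setminus B$ in $X$.
Let $\pc^k(A)$ be the closure in $X$ of the set of points of $A$ at which $A$
has local dimension $k$. Let $\At_k(A)$ mean that $A$ has exactly $k$ points,
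that is, $A$ is the join of exactly $k$ atoms. This makes $L(X)$ a structure in
the language
\[
\lasc=\{\ZERO,\UN,\vee,\wedge,-\}\cup\{\pc^k\}_{k\geq0}\cup\{\At_k\}_{k\geq1}.
\]
\end{example}

The following is the main result of \cite{D-lat} (Theorem~10.2 there). It is
proved below in Section~\ref{se:qe}.

\begin{mainthm}\label{th:A}
The $\lasc$-structure of $L(X)$ is an extension by definitions of its lattice
structure, and its complete theory is decidable and eliminates quantifiers.
More precisely, from an integer $d$ and an $\lasc$-formula $\varphi$ one can
compute a quantifier-free formula which is equivalent to $\varphi$ in every
$L(X)$ with $\dim X\leq d$, whatever $p$, $K$ and $m$ may be.
\end{mainthm}

The \df{prime substructure} of $L(X)$ is the $\lasc$-substructure generated by
the empty set; it turns out to be finite. A homeomorphism is
\df{pre-algebraic} if both it and its inverse send semi-algebraic sets to
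semi-algebraic sets. In Section~\ref{se:appli} we obtain the classification
results of \cite[Corollary~10.3 and Theorem~10.5]{D-lat}.

\begin{mainthm}\label{th:B}
Let $K$ be $p$-adically closed and $F$ be $q$-adically closed, and let
$X\subseteq K^m$ and $Y\subseteq F^n$ be semi-algebraic. Then
$L(X)\equiv L(Y)$ if and only if their prime substructures are isomorphic. In
particular $L(K^m)\equiv L(F^n)$ if and only if $m=n$. When $K$ and $F$ are
countable, $L(X)\equiv L(Y)$ holds if and only if $L(X)\simeq L(Y)$, and if
and only if $X$ and $Y$ are pre-algebraically homeomorphic.
\end{mainthm}

The original proof has two parts. The algebraic part axiomatizes scaled
lattices, classifies the minimal extensions of the finite ones, and constructs
a model completion whose main axioms are called Splitting and Catenarity. The
geometric part checks these axioms in $L(X)$. Splitting, conjectured in
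\cite{D-06}, is deduced from the $p$-adic triangulation theorem, whose proof
occupies most of \cite{D-tri}. Catenarity is proved in the appendix of
\cite{D-lat} by a seven-step reduction to a retraction argument.

We keep these two properties and replace both parts of the proof. In
Section~\ref{se:split}, Splitting is proved by an explicit construction which
uses only balls and the eventual periodicity of definable subsets of the value
group. Catenarity comes from Skolem functions and a dimension count. In
Section~\ref{se:refine} we deduce that every combinatorially possible
refinement of a stratification exists. Together with the bound of
Section~\ref{se:finite}, this turns a quantifier into a finite search. The
model-completion theorems of \cite{D-lat} for abstract lattices are separate
results, which we neither use nor reprove. The appendix extends
Theorems~\ref{th:A} and~\ref{th:B} to $P$-minimal fields with definable Skolem
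functions; the $P$-minimal case was left open in \cite{D-lat}.

Several ingredients are not new. Proposition~\ref{pr:strat} is a geometric
form of the local finiteness theorem of \cite{D-lat}, with the same induction
on dimension. The passage from a back-and-forth to pre-algebraic
homeomorphisms is also taken from there. The lattice-theoretic description of
dimension is that of \cite{DJ}, and our subdivisions are the p-morphisms of
finite Heyting duality with dimensions added. Lemma~\ref{le:period} is a
simple case of Cluckers' results on the value group \cite{Clu}. Realizing
finite posets by cutting a space into pieces with a common frontier is an idea
of Tarski and McKinsey \cite{MT}. Similar partitions classify certain Stone
spaces, see Pierce \cite{Pie} and Apps \cite{Apps}. Our contribution lies in
the proofs of Section~\ref{se:split} and in the direct elimination of
Sections~\ref{se:refine} and~\ref{se:qe}.

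\section{Notation and definitions}\label{se:not}

We write $\NN=\{0,1,\dots\}$ and $\NN^*=\NN\setminus\{0\}$.

\subsection*{The field}

Let $K$ be $p$-adically closed, that is, elementarily equivalent to a finite
extension of $\QQ_p$. Let $v$ be its valuation, $\Gamma$ its value group and
$\pi$ an element of least positive valuation. We write $v(\pi)=1$, so that the
integers $0,\dots,N-1$ represent the classes of $\Gamma/N\Gamma$. For
$x\in K^m$ put $v(x)=\min_i v(x_i)$. The \df{balls}
$B(x,\gamma)=\{y: v(y-x)\geq\gamma\}$, for $\gamma\in\Gamma$, are open and
closed, and any point of a ball is a centre of it.

``Definable'' means definable with parameters in the ring language, which is
the same as semi-algebraic. The valuation ring is definable, and a set with
coordinates in $\Gamma$ is called definable if its preimage under $v$ is. We
use three classical facts.

\begin{description}
\item[K1] Every definable subset of $K^n$ is a Boolean combination of sets
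given by conditions ``$g(x)=0$'' and ``$g(x)$ is a non-zero $e$-th power'',
where $g$ is a polynomial and $e\geq1$ \cite{Mac,PR}.
\item[K2] If $(A_b)_{b\in B}$ is a definable family of non-empty subsets of
$K^n$, there is a definable map $g$ on $B$ with $g(b)\in A_b$ for all $b$
\cite{vdD}.
\item[K3] A non-empty definable subset of $\Gamma$ which is bounded above
(resp.\ below) has a maximum (resp.\ minimum). This is clear for $\Gamma=\ZZ$
and transfers by elementary equivalence.
\end{description}

\subsection*{Dimension}

The dimension of a non-empty definable set $A$ is the largest $r$ such that
some coordinate projection of $A$ to $K^r$ has non-empty interior, and
$\dim\emptyset=-\infty$. The \df{local dimension} of $A$ at $x\in A$ is the
minimum of $\dim(A\cap B)$ over the balls $B$ containing $x$. The following
standard properties hold for definable sets and maps; see \cite{SD,HM,CDL}.

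\begin{description}
\item[Dim1] $\dim(A\cup B)=\max(\dim A,\dim B)$, $\dim(A\times K)=\dim A+1$ and
$\dim g(A)\leq\dim A$. Moreover $\dim A\leq0$ if and only if $A$ is finite.
\item[Dim2] If $A\neq\emptyset$ then $\dim(\cl A\setminus A)<\dim A$.
\item[Dim3] Every definable set is a finite union of \df{cells}, that is,
definable sets which some coordinate projection maps homeomorphically onto an
open subset of some $K^r$.
\end{description}

From now on a definable set $X\subseteq K^m$ is fixed. For $A\subseteq X$, the
words ``open'' and ``closed'' and the closure $\cl A$ refer to $X$, and
$\partial A=\cl A\setminus A$ is the \df{frontier} of $A$. Property Dim2 remains
true with this convention.

A definable set is \df{$k$-pure} if each of its non-empty, relatively open,
definable subsets has dimension $k$. The empty set is $k$-pure for all $k$,
and a cell of dimension $k$ is $k$-pure. The next rules, in which all sets are
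definable, are immediate from Dim1--Dim3.

\begin{description}
\item[P1] Finite unions and relatively open subsets of $k$-pure sets are
$k$-pure. If $A$ is $k$-pure and $A\subseteq B\subseteq\cl A$, then $B$ is
$k$-pure.
\item[P2] If $A$ is $k$-pure and $\dim B<k$, then $A\setminus B$ is dense in $A$.
\item[P3] A set of dimension $\leq k$ is the union of a $k$-pure set and a set
of dimension $<k$.
\end{description}

\subsection*{Stratifications}

A \df{shape} is a finite poset $I$ with a strictly increasing map
$\delta:I\to\NN$. We put $I_0=\delta^{-1}(0)$, and call \df{weight} on $I$ any
map $I_0\to\NN^*$. For $D\subseteq I$ let $\down D$ be the set of elements
lying below some element of $D$. We call $D$ a \df{down-set} if $D=\down D$.

A \df{stratification} of $X$ of shape $I$ is a partition $S=(S_i)_{i\in I}$ of
$X$ into non-empty definable sets, the \df{strata}, such that
\[
S_i\text{ is $\delta(i)$-pure}\qquad\text{and}\qquad
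\partial S_i=\bigcup_{h<i}S_h .
\]
Its weight is the map $i\mapsto\card S_i$ on $I_0$. For $D\subseteq I$ put
$S(D)=\bigcup_{i\in D}S_i$. The closure of $S(D)$ is $S(\down D)$. Let $L(S)$ be
the lattice of the sets $S(D)$ with $D$ a down-set.

\begin{lemma}\label{le:ops}
Let $S$ be a stratification of shape $I$ and weight $w$. Then $L(S)$ is an
$\lasc$-substructure of $L(X)$. For down-sets $D,E$ we have
\begin{gather*}
S(D)-S(E)=S\bigl(\down(D\setminus E)\bigr),\qquad
\pc^k(S(D))=S\bigl(\down\{i\text{ maximal in }D:\delta(i)=k\}\bigr),\\
\At_k(S(D))\iff D\subseteq I_0\text{ and }\textstyle\sum_{i\in D}w(i)=k.
\end{gather*}
\end{lemma}

\begin{proof}
Only the formula for $\pc^k$ needs a comment. A small ball around a point of
$S_h$ meets exactly the strata $S_i$ with $i\geq h$. So for $h\in D$ the local
dimension of $S(D)$ at this point is $\max\{\delta(i):h\leq i\in D\}$, and this
maximum is reached at a maximal element of $D$. Hence the set of points of
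local dimension $k$ contains the strata $S_i$ with $i$ maximal in $D$ and
$\delta(i)=k$, and is contained in the union of their closures.
\end{proof}

\section{Local finiteness}\label{se:finite}

Define $\mu(n,-1)=0$ and $\mu(n,d)=2^n+\mu(n+2^n,d-1)$ for $d\geq0$.

\begin{proposition}\label{pr:strat}
Assume that $\dim X\leq d$, and let $A_1,\dots,A_n\subseteq X$ be definable.
Then $X$ has a stratification with at most $\mu(n,d)$ strata in which each
$A_l$ is a union of strata.
\end{proposition}

\begin{proof}
We use induction on $d$; for $d=-1$ the set $X$ is empty. Let $E_1,\dots,E_r$,
with $r\leq2^n$, be the atoms of the Boolean algebra of subsets of $X$
generated by the $A_l$. By P3, $X=X_1\cup X_2$ with $X_1$ $d$-pure and
$\dim X_2<d$. Let $X'$ be the closure of
$X_2\cup\partial E_1\cup\dots\cup\partial E_r$. Then $\dim X'<d$.

The sets $U_s=E_s\setminus X'=\cl{E_s}\setminus X'$ partition $X\setminus X'$
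and are closed in it. Hence they are open, and $\partial U_s\subseteq X'$. They
are contained in $X_1$, so they are $d$-pure. By induction, stratify $X'$ so
that the sets $A_l\cap X'$ and $\partial U_s$ are unions of strata. Now add each
non-empty $U_s$ as a new stratum, lying above the strata contained in the
closed set $\partial U_s$.
\end{proof}

With Lemma~\ref{le:ops}, this shows that \emph{a substructure of $L(X)$
generated by $n$ elements has at most $2^{\mu(n,d)}$ elements}. It also shows
that each $A\in L(X)$ is the union of $\pc^0(A),\dots,\pc^d(A)$, that $\pc^k(A)$
is $k$-pure, and that $A$ is $k$-pure if and only if $\pc^k(A)=A$.

Stratifications can be recognized without quantifiers. For a shape $I$, let
$\Theta_I\bigl((y_i)_{i\in I}\bigr)$ be the conjunction, over all $i,i'\in I$, of
\[
\bigvee_{h\in I}y_h=\UN,\qquad
y_i\wedge y_{i'}=\bigvee_{h\leq i,\ h\leq i'}y_h,\qquad
y_i-\bigvee_{h<i}y_h=y_i=\pc^{\delta(i)}(y_i)\neq\ZERO .
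\]
(If $I$ is empty, $\Theta_I$ is just $\ZERO=\UN$.)

\begin{proposition}\label{pr:finite-sub}
\begin{enumerate}
\item A family $(F_i)_{i\in I}$ in $L(X)$ satisfies $\Theta_I$ if and only if
there is a stratification $S$ of shape $I$ with $F_i=\cl{S_i}$ for all $i$.
\item Every finite substructure of $L(X)$ is $L(S)$ for some stratification $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The closures of the strata satisfy $\Theta_I$ by Lemma~\ref{le:ops}.
Conversely, assume $\Theta_I$ and put $S_i=F_i\setminus\bigcup_{h<i}F_h$. The
second condition gives $F_h\subseteq F_i$ for $h\leq i$, hence
$F_i=\bigcup_{h\leq i}S_h$ by induction. It also gives
$S_i\cap F_{i'}=\emptyset$ when $i\not\leq i'$. So the $S_i$ partition $X$. By
the third condition, $S_i$ is a dense, relatively open subset of the non-empty
$\delta(i)$-pure set $F_i$.

(2) Let $(F_i)_{i\in I}$ list the non-zero join-irreducible elements of the
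substructure, ordered by inclusion, and put $\delta(i)=\dim F_i$. Every element
of the substructure is the union of the $F_i$ it contains, which gives the
first two conditions. Let $G_i=\bigcup_{h<i}F_h$, a proper subset of $F_i$.
Since $F_i=G_i\cup(F_i-G_i)=\bigcup_k\pc^k(F_i)$, irreducibility gives
$F_i=F_i-G_i=\pc^{\delta(i)}(F_i)$. Finally $G_i=\partial(F_i\setminus G_i)$, so
$\delta$ is strictly increasing by Dim2. Apply (1).
\end{proof}

\section{Splitting and catenarity}\label{se:split}

\begin{lemma}\label{le:period}
Let $(D_a)_{a\in A}$ be a definable family of subsets of $\Gamma$. There is an
integer $N\geq1$ such that, for each $a\in A$, the equivalence
$\gamma\in D_a\Leftrightarrow\gamma+N\in D_a$ holds for all sufficiently large
$\gamma$.
\end{lemma}

\begin{proof}
Describe the set $\{(a,t)\in A\times K^\times:v(t)\in D_a\}$ as in K1, by
finitely many polynomials $g(a,t)$, and let $N$ be a common multiple of the
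exponents $e$ which occur. Fix $a$. Each $g(a,t)$ is either zero as a
polynomial in $t$, or equal to $ct^rh(t)$ with $h$ a polynomial such that
$h(0)=1$. By Hensel's lemma, $h(t)$ is a non-zero $N$-th power for all $t$ near
$0$. So for $t\neq0$ near $0$, replacing $t$ by $\pi^Nt$ multiplies every
$g(a,t)$ by a non-zero $N$-th power. This changes none of the conditions.
\end{proof}

The next statement contains the Splitting Theorem of \cite{D-tri}.

\begin{theorem}[Splitting]\label{th:split}
Let $S\subseteq X$ be an infinite definable set whose frontier $Z=\partial S$ is
closed. Let $Y_1,\dots,Y_s\in L(X)$, with $s\geq1$, have union $Z$. Then $S$ has
a partition into non-empty definable sets $S_1,\dots,S_s$ with
$\partial S_i=Y_i$ for all $i$.
\end{theorem}

Such pieces are closed in $S$, and therefore also open in $S$.

\begin{proof}
Choose $s$ points of $S$ and pairwise disjoint balls $B_1,\dots,B_s$ around
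them which miss $Z$. Each $S\cap B_i$ is non-empty and closed, and
$S\setminus\bigcup_iB_i$ still has frontier $Z$. We may partition the latter set
and then add $S\cap B_i$ to the $i$-th piece. So it is enough to prove the
theorem when empty pieces are allowed and $S$ is possibly finite. The case
$Z=\emptyset$ is then trivial. Otherwise we put $S_i=\emptyset$ whenever
$Y_i=\emptyset$, and so we may assume that all the $Y_i$ are non-empty.

For non-empty $Y\in L(X)$ and $x\in X\setminus Y$ let
\[
\rho_Y(x)=\max_{y\in Y}v(x-y),\qquad B_Y(x)=B\bigl(x,\rho_Y(x)\bigr).
\]
The maximum exists by K3, and $B_Y(x)$ is the smallest ball around $x$ which
meets $Y$. By the ultrametric inequality, both $\rho_Y$ and $B_Y$ are locally
constant on $X\setminus Y$. Let $\rho$ be the restriction of $\rho_Z$ to $S$.
Then
\begin{equation}\label{eq:rho}
\rho(x)\geq v(x-z)\qquad\text{for all }x\in S,\ z\in Z.
\end{equation}
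Below, ``clopen'' means open and closed in $S$. The frontier of a clopen set
$U$ is $\cl U\cap Z$.

\smallskip
\emph{Step 1: a clopen partition $V_1,\dots,V_s$ of $S$ with $\partial V_i=Z$
for all $i$.} The sets $\rho(S\cap B(z,\gamma))$, for $z\in Z$ and
$\gamma\in\Gamma$, form a definable family. Each of them is unbounded above, by
\eqref{eq:rho} and because $z\in\cl S$. So Lemma~\ref{le:period} gives a single
integer $N$ such that each of them contains a progression
$\beta,\beta+N,\dots,\beta+(s-1)N$. Put
\[
V_i=\bigl\{x\in S:\rho(x)\text{ is congruent modulo $sN$ to one of }
(i-1)N,\dots,iN-1\bigr\}.
\]
These definable sets partition $S$, and are clopen because $\rho$ is locally
constant. A progression as above meets each of the $s$ blocks of residues.
Hence every ball around a point of $Z$ meets every $V_i$.

\smallskip
\emph{Step 2: a clopen set $U_i\subseteq V_i$ with $\partial U_i=Y_i$.} We keep
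the points of $V_i$ which are farthest from $Z$ within their ball $B_{Y_i}(x)$:
\[
U_i=\bigl\{x\in V_i:\rho(x)\leq\rho(x')\text{ for all }
x'\in V_i\cap B_{Y_i}(x)\bigr\}.
\]
This definable set is clopen, since $V_i$ is clopen and $\rho$ and $B_{Y_i}$ are
locally constant on $S$.

Let $B$ be a ball around a point of $Y_i$. The set $V_i\cap B$ is non-empty by
Step~1, and $\rho$ is bounded below on it by \eqref{eq:rho}. By K3, $\rho$
attains its minimum on $V_i\cap B$ at some point $x$. As $B$ contains $x$ and
meets $Y_i$, we have $B_{Y_i}(x)\subseteq B$, so $x\in U_i$. This proves
$Y_i\subseteq\cl{U_i}$.

Now let $z\in Z\setminus Y_i$. By Step~1 the ball $B_{Y_i}(z)$ contains a point
$x'$ of $V_i$. For $x\in S$ close enough to $z$ we have $B_{Y_i}(x)=B_{Y_i}(z)$,
and $\rho(x)>\rho(x')$ by \eqref{eq:rho}, so $x\notin U_i$. Thus
$z\notin\cl{U_i}$.

\smallskip
\emph{Step 3: the remaining points.} On $S$ we have $\rho=\max_i\rho_{Y_i}$. Let
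$R_i$ be the set of $x\in S\setminus(U_1\cup\dots\cup U_s)$ such that $i$ is the
least index with $\rho_{Y_i}(x)=\rho(x)$. It is definable and clopen. Near a
point $z\in Z\setminus Y_i$ the function $\rho_{Y_i}$ is constant, whereas
$\rho(x)$ tends to $+\infty$ as $x$ tends to $z$. Hence
$\partial R_i\subseteq Y_i$, and the sets $S_i=U_i\cup R_i$ form the required
partition.
\end{proof}

\begin{proposition}[Catenarity]\label{pr:cat}
Let $S\subseteq X$ be non-empty and $n$-pure, let $1\leq k\leq n$, and let
$Y\subseteq\cl S$ be definable with $\dim Y<k$. There is a non-empty $k$-pure
set $T\subseteq S$ with $Y\subseteq\cl T$. If moreover $\partial S$ is closed and
$Y$ is a closed subset of $\partial S$, one can choose $T$ with $\partial T=Y$.
\end{proposition}

\begin{proof}
We first show that every $r$-pure set $A\subseteq\cl S$ with $r<n$ lies in the
closure of an $(r+1)$-pure subset of $S$. By P2, $S\setminus A$ is dense in $S$.
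So K2 gives a definable map
\[
g:A\times K^\times\to S\setminus A\qquad\text{with}\qquad
v\bigl(g(a,t)-a\bigr)\geq v(t).
\]
Its image $E$ has dimension $\leq r+1$, and $A\subseteq\partial E$. By P3,
$E=E_1\cup E_2$ with $E_1$ $(r+1)$-pure and $\dim E_2\leq r$. The set
$A\setminus\cl{E_1}$ is contained in $\partial E_2$, so it has dimension $<r$. It
is also open in the $r$-pure set $A$, hence empty. Thus $A\subseteq\cl{E_1}$, as
claimed.

Add a point of $S$ to $Y$ and write the resulting set as a finite union of
cells. To each cell, of dimension $r<k$ say, apply the claim $k-r$ times in
succession. The union $T$ of the $k$-pure sets so obtained proves the first
statement.

For the second, the set $T'=\cl T\cap S$ is $k$-pure by P1, and infinite. Its
frontier $\cl T\cap\partial S$ is closed and contains $Y$. Apply
Theorem~\ref{th:split} to $T'$ with $Y_1=Y$ and $Y_2=\partial T'$. The first
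piece is non-empty, has frontier $Y$, and is $k$-pure because it is open in
$T'$.
\end{proof}

\begin{remark}
These results give the two geometric axioms of \cite[Section~9]{D-lat} for
$L(X)$. Catenarity follows from Proposition~\ref{pr:cat} by taking closures.
For Splitting, let $A\in L(X)$ be non-empty without isolated points, and let
$B_1,B_2$ be closed and nowhere dense in $A$. Apply Theorem~\ref{th:split} to
$A\setminus(B_1\cup B_2)$ with $Y_i=B_i$, and take the closures of the two
pieces.
\end{remark}

\section{Refinements of a stratification}\label{se:refine}

A map $f:J\to I$ between shapes is a \df{subdivision} if it is increasing and
surjective, if $\delta(j)\leq\delta(f(j))$ for all $j\in J$, and if
\begin{equation}\tag{$*$}\label{eq:star}
\text{whenever $f(j)\leq i$, there is $j'\geq j$ with $f(j')=i$ and
$\delta(j')=\delta(i)$.}
\end{equation}
The fibres of $f$ over $I_0$ are then non-empty subsets of $J_0$. So a weight
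$u$ on $J$ induces a weight $f_*u$ on $I$, given by
$f_*u(i)=\sum_{f(j)=i}u(j)$.

\begin{theorem}\label{th:lift}
Let $S$ be a stratification of $X$ of shape $I$ and weight $w$. Let $J$ be a
shape, $u$ a weight on $J$, and $f:J\to I$ a map. The following are equivalent.
\begin{enumerate}
\item $X$ has a stratification $T$ of shape $J$ and weight $u$ with
$T_j\subseteq S_{f(j)}$ for all $j$.
\item $f$ is a subdivision and $f_*u=w$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). If $j\leq j'$ then $T_j\subseteq\cl{S_{f(j')}}$, so $f$ is
increasing. By P2, the strata $T_{j'}$ with $f(j')=i$ and
$\delta(j')=\delta(i)$ have a union which is dense in $S_i$. If $f(j)\leq i$,
then $T_j$ meets the closure of one of them, which gives \eqref{eq:star}. The
other conditions are clear.

\smallskip
(2)$\Rightarrow$(1). We use induction on $\card I$, the empty case being
trivial. Let $i$ be maximal in $I$ and put $n=\delta(i)$. The set
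$X\setminus S_i$ is closed and is stratified by $I\setminus\{i\}$, and $f$
restricts to a subdivision over $I\setminus\{i\}$. So induction provides the
sets $T_j$ with $f(j)\neq i$. It remains to partition $S_i$ into non-empty
$\delta(j)$-pure sets $T_j$, for $j\in f^{-1}(i)$, such that
\[
\partial T_j=Y_j:=\bigcup_{h<j}T_h,\qquad\text{and}\qquad
\card T_j=u(j)\text{ if }\delta(j)=0 .
\]
If $n=0$, all these $Y_j$ are empty, and such a partition exists because
$f_*u=w$.

Assume $n\geq1$. We first choose the $T_j$ with $\delta(j)<n$, one at a time, in
order of increasing $\delta(j)$. At any stage, let $R$ be the part of $S_i$ not
yet used. Let $H$ be the set of $h\in J$ such that $f(h)\leq i$ and $T_h$ has
been chosen. Then $H$ is a down-set, so $T(H)=\bigcup_{h\in H}T_h$ is closed. It
has dimension $<n$, and $R=\cl{S_i}\setminus T(H)$. By P1 and P2,
\[
R\text{ is non-empty and $n$-pure,}\qquad\text{and}\qquad\partial R=T(H).
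\]
Let $j$ be the next index. Every $h<j$ belongs to $H$, so $Y_j$ is a closed
subset of $\partial R$ of dimension $<\delta(j)$. If $\delta(j)=0$, let $T_j$
consist of any $u(j)$ points of $R$. Otherwise take $T_j\subseteq R$ from
Proposition~\ref{pr:cat}.

At the end we are left with the indices $j_1,\dots,j_s\in f^{-1}(i)$ for which
$\delta=n$, and $s\geq1$ by \eqref{eq:star}. Every element strictly below some
$j_l$ belongs to $H$. Conversely, by \eqref{eq:star}, every element of $H$ is
strictly below some $j_l$. So $\partial R=Y_{j_1}\cup\dots\cup Y_{j_s}$.
Theorem~\ref{th:split} partitions $R$ into non-empty sets $T_{j_l}$ with
frontiers $Y_{j_l}$. They are open in $R$, hence $n$-pure.
\end{proof}

\section{Quantifier elimination}\label{se:qe}

A \df{box} of weights on $I$ is a product $\prod_{i\in I_0}E_i$ in which each
$E_i\subseteq\NN^*$ has the form $\{k\}$ or $\{k,k+1,\dots\}$. Finite unions of
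boxes are closed under Boolean operations. A sum of sets of these two forms is
again of one of these forms, so the image of a box under $f_*$ is a box for
every subdivision $f$. All these operations are computable.

For a tuple $\bar D=(D_1,\dots,D_n)$ of down-sets we write
$S(\bar D)=(S(D_1),\dots,S(D_n))$.

\begin{proposition}\label{pr:boxes}
From an $\lasc$-formula $\varphi(x_1,\dots,x_n)$, a shape $I$ and an $n$-tuple
$\bar D$ of down-sets of $I$, one can compute a finite union of boxes
$W_\varphi(I,\bar D)$ with the following property. For every $K$, every $X$,
and every stratification $S$ of $X$ of shape $I$ and weight $w$,
\[
L(X)\models\varphi\bigl(S(\bar D)\bigr)\iff w\in W_\varphi(I,\bar D).
\]
\end{proposition}

\begin{proof}
We use induction on $\varphi$. Atomic formulas are handled by
Lemma~\ref{le:ops}, and connectives by Boolean operations. Let $\varphi$ be
$\exists y\,\psi(\bar x,y)$, and let $d$ be the largest value of $\delta$ on $I$
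(or $0$ if $I$ is empty). Put
\[
W_\varphi(I,\bar D)=\bigcup_{f,E}
f_*\Bigl(W_\psi\bigl(J,(f^{-1}\bar D,E)\bigr)\Bigr),
\]
where $f:J\to I$ ranges over the subdivisions with
$\card J\leq\mu(\card I+1,d)$, and $E$ over the down-sets of $J$. Since
$\delta\leq d$ on $J$, there are finitely many such pairs up to isomorphism,
and they can be listed.

Suppose that $\psi(S(\bar D),B)$ holds for some $B\in L(X)$. Apply
Proposition~\ref{pr:strat} to $B$ and the strata of $S$. We get a
stratification $T$ refining $S$, of some shape $J$ with
$\card J\leq\mu(\card I+1,d)$, such that $B=T(E)$ for a down-set $E$. Let $u$ be
its weight, and define $f$ by $T_j\subseteq S_{f(j)}$. By
Theorem~\ref{th:lift}, $f$ is a subdivision and $w=f_*u$. As
$S(\bar D)=T(f^{-1}\bar D)$, the induction hypothesis gives
$u\in W_\psi(J,(f^{-1}\bar D,E))$.

Conversely, suppose that $w=f_*u$ for such $f$, $E$ and $u$. Let $T$ be given by
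Theorem~\ref{th:lift}. By the induction hypothesis, $\psi(S(\bar D),T(E))$
holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
\emph{Decidability.} Fix a stratification of $X$. Its shape $I$ and its weight
$w$ are finite data. To decide a sentence $\varphi$, compute $W_\varphi(I)$ and
test whether it contains $w$.

\smallskip
\emph{Elimination.} Let $\varphi$ have free variables
$\bar x=(x_1,\dots,x_n)$, let $\dim X\leq d$, and put $M=2^{\mu(n,d)}$. Let
$\mathcal T$ be the finite set of terms in $\bar x$ of depth $\leq M$ built from
$\ZERO,\UN,\vee,\wedge,-,\pc^0,\dots,\pc^d$. The substructure generated by a
tuple $\bar A\in L(X)^n$ has at most $M$ elements, so each of its elements is
the value at $\bar A$ of a term in $\mathcal T$.

Consider all shapes $I$ with $\card I\leq M$ and $\delta\leq d$ (up to
isomorphism), all $n$-tuples $\bar D$ of down-sets of $I$, and all families
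$(t_i)_{i\in I}$ in $\mathcal T$. For each of these finitely many choices, form
the conjunction of
\[
\Theta_I\bigl((t_i)_{i\in I}\bigr),\qquad
x_l=\bigvee_{i\in D_l}t_i\quad(1\leq l\leq n),\qquad
(\card t_i)_{i\in I_0}\in W_\varphi(I,\bar D).
\]
Under $\Theta_I$, the sets $t_i$ with $i\in I_0$ are finite and non-empty, so
the last condition can be written as a Boolean combination of formulas
$\At_k(t_i)$. Let $\varphi'$ be the disjunction of these conjunctions. It is
quantifier-free, and is computed from $\varphi$ and $d$.

If $\varphi'(\bar A)$ holds, then so does $\varphi(\bar A)$, by
Propositions~\ref{pr:finite-sub}(1) and~\ref{pr:boxes}. Conversely, suppose
$\varphi(\bar A)$. By Proposition~\ref{pr:finite-sub}(2), the substructure
generated by $\bar A$ is some $L(S)$. Take for $I$ the shape of $S$, and choose
$\bar D$ and $t_i\in\mathcal T$ with $\bar A=S(\bar D)$ and
$\cl{S_i}=t_i(\bar A)$. The corresponding conjunction holds at $\bar A$.

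\smallskip
\emph{Definability in the lattice.} The predicates $\At_k$ are clearly
definable, and $A-B$ is the least $C$ with $A\subseteq B\cup C$. Next,
$\dim A\geq0$ means $A\neq\emptyset$, and for $k\geq0$
\[
\dim A>k\iff\text{there is $B\in L(X)$ with $\dim B\geq k$ and
$B\subseteq A-B$.}
\]
Indeed such a $B$ lies in $\partial(A\setminus B)$, so Dim2 gives one direction.
For the other, take a cell of dimension $>k$ in $A$, and let $B$ be the closure
of a $k$-dimensional definable subset of this cell. Then $B\subseteq A-B$ by P2.
So each condition $\dim A=k$ is definable. The same holds for ``$A$ is
$k$-pure'', which says that every non-empty $A-B$ has dimension $k$.

Finally, $\pc^k(A)$ is the largest $k$-pure element of the form $A-B$. It has
this form, with $B=\bigcup_{l\neq k}\pc^l(A)$, by Lemma~\ref{le:ops}. And if
$A-B$ is $k$-pure, then $A$ has local dimension $k$ at each point of
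$A\setminus B$, so $A-B\subseteq\pc^k(A)$. None of these definitions depends on
$K$ or $X$.
\end{proof}

\section{Applications to classification}\label{se:appli}

Call a stratification of $X$ and a stratification of $Y$ \df{matched} if they
have the same shape and the same weight.

\begin{proof}[Proof of Theorem~\ref{th:B}]
If the lattices $L(X)$ and $L(Y)$ are elementarily equivalent, then so are
their $\lasc$-expansions, which are defined by the same formulas. In particular
these satisfy the same quantifier-free sentences, so their prime substructures
are isomorphic.

Suppose that the prime substructures are isomorphic. That of $L(X)$ is finite,
hence equal to some $L(S)$. The isomorphism preserves $\Theta_I$ and the $\At_k$,
so by Proposition~\ref{pr:finite-sub}(1) it sends the sets $\cl{S_i}$ to the
closures of the strata of a stratification of $Y$ matched with $S$. In turn,
the existence of a matched pair gives $L(X)\equiv L(Y)$ by
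Proposition~\ref{pr:boxes}. So these three conditions are equivalent. The set
$K^m$ has a stratification with a single stratum, and dimension is definable in
the lattice, which gives the statement about $L(K^m)$.

Now let $K$ and $F$ be countable. A pre-algebraic homeomorphism induces an
isomorphism $L(X)\simeq L(Y)$, and isomorphic lattices are elementarily
equivalent. It remains to construct a pre-algebraic homeomorphism from a
matched pair $(S,T)$. Given a definable set $A\subseteq X$,
Proposition~\ref{pr:strat} refines $S$ to a stratification $S'$ in which $A$ is
a union of strata. By Theorem~\ref{th:lift}, $T$ has a refinement $T'$ along the
same subdivision which is matched with $S'$. The roles of $X$ and $Y$ can be
exchanged.

Alternating these two steps, we get a sequence of successively finer matched
pairs $(S^r,T^r)$ in which every definable subset of $X$ or of $Y$ eventually
becomes a union of strata. The maps $S^r(D)\mapsto T^r(D)$, with $D$ an
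arbitrary subset of the common shape, extend one another. Their union is an
isomorphism between the Boolean algebras of definable subsets of $X$ and of
$Y$, and it commutes with closure. The atoms of these algebras are the
singletons, so it is induced by a bijection $X\to Y$. Since the definable open
sets form bases of the two topologies, this bijection is a pre-algebraic
homeomorphism.
\end{proof}

\begin{remark}
Let $K\preccurlyeq F$, and write $A_F$ for the set defined over $F$ by a formula
defining $A$. Closure, local dimension and having $k$ points are first-order
notions, so $A\mapsto A_F$ is an $\lasc$-embedding of $L(X)$ into $L(X_F)$. It is
elementary, because the elimination in Theorem~\ref{th:A} is the same in both
structures.
\end{remark}

\section{Appendix: $P$-minimal fields}

An expansion of a $p$-adically closed field is \df{$P$-minimal} \cite{HM} if,
in every elementarily equivalent structure, the definable subsets of the field
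are semi-algebraic. In this section ``definable'' refers to such an expansion,
and replaces ``semi-algebraic'' in the definitions of $L(X)$ and of
pre-algebraic maps.

\begin{proposition}
Theorem~\ref{th:split} holds in every $P$-minimal field. Theorems~\ref{th:A}
and~\ref{th:B} hold for $P$-minimal fields with definable Skolem functions,
provided the languages are countable in the last assertion of
Theorem~\ref{th:B}.
\end{proposition}

\begin{proof}
Properties Dim1--Dim3 are established in this generality in \cite{HM,CDL}.
Property K3 holds because the preimage under $v$ of a definable subset of
$\Gamma$ is semi-algebraic. Property K2 is the assumption on Skolem functions,
and Theorem~\ref{th:split} does not use it. Property K1 was used only for
Lemma~\ref{le:period}. By $P$-minimality and compactness, the members of a
definable family of subsets of $K$ all belong to finitely many semi-algebraic
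families. So that lemma follows from its semi-algebraic case, by taking a
common multiple of the resulting integers $N$.
\end{proof}

The subanalytic structure on $\QQ_p$ is $P$-minimal \cite{DHM} and has definable
Skolem functions \cite{DD}. So the lattice of closed subanalytic subsets of
$\QQ_p^m$ has a decidable theory, and it is an elementary extension of the
lattice of closed semi-algebraic subsets.

\end{document}
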